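\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\M}{\mathbb{M}}

\title[Infinite polynomial patterns in $\Q$: a short proof]{A short proof of Ackelsberg's theorems on infinite polynomial patterns in the rational numbers}
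\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ackelsberg showed that configurations of the form $\{b_i, P(b_i)+b_j : i<j\}$, with $(b_n)$ an infinite sequence, occur in a translate of every subset of $\Q$ of positive density whenever $P(x)$ and $P(x)+x$ are nonconstant, and in a color class of every finite coloring of $\Q$ whenever $\deg P \ge 2$. We give a short, self-contained proof of both theorems. For $\deg P \ge 2$, it also shows that all but finitely many translates work.

The proof takes place on the Stone--\v{C}ech compactification of $\Q$ and rests on the van der Corput trick and the continuity of translation on a compact abelian group. It needs no Abramov factors, Wiener--Wintner theorem, corners theorem, or hypergraph Ramsey theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinite sumset configurations}

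Moreira, Richter, and Robertson \cite{mrr} confirmed a conjecture of Erd\H{o}s by finding a sum of two infinite sets inside every set of integers of positive density. Host \cite{host} recast their argument in ergodic theory. Kra, Moreira, Richter, and Robertson went on to prove Erd\H{o}s's $B+B+t$ conjecture \cite{kmrr_BBt} and its extension to sums of boundedly many terms \cite{kmrr_FS}. Some of the linear results have since received lighter proofs: see \cite{kmrr_short} for $B+C$, and the work of Li and Su \cite{ls} for $B_1+\dots+B_k$. The present paper does the same for polynomial patterns.

\subsection{Polynomial sumsets}

For $P(x) \in \Q[x]$, we use the term \emph{$P$-configuration} for a set
\[
	\{b_i,\ P(b_i)+b_j : i<j\},
\]
where $b_1,b_2,\dots$ is an infinite sequence of distinct rational numbers. The survey \cite{kmrr_survey} asked whether $x^2$-configurations occur in translates of dense subsets of $\N$, and in color classes of finite colorings of $\N$. Both answers are negative \cite{counterexample, witnesses}. Ackelsberg \cite{ack} discovered that both become positive in $\Q$.

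To state his results, call a sequence $\Phi$ of nonempty finite sets $\Phi_N \subseteq \Q$ a \emph{F{\o}lner sequence} if $|(\Phi_N+q)\triangle\Phi_N|/|\Phi_N| \to 0$ for each $q \in \Q$. The \emph{upper Banach density} of $A \subseteq \Q$ is
\[
	d^*(A) = \sup_{\Phi \text{ F{\o}lner}} \ \limsup_{N\to\infty} \frac{|A\cap\Phi_N|}{|\Phi_N|}.
\]

\begin{theorem}[{\cite[Theorem 1.4]{ack}}] \label{thm: density}
	Suppose that neither $P(x) \in \Q[x]$ nor $P(x)+x$ is constant. If $A \subseteq \Q$ and $d^*(A)>0$, then $A-t$ contains a $P$-configuration for some $t \in \Q$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{ack}}] \label{thm: coloring}
	Suppose that $P(x) \in \Q[x]$ has degree at least $2$. If $\Q = A_1\cup\dots\cup A_r$, then some $A_k$ contains a $P$-configuration.
\end{theorem}

To our knowledge, the only earlier proof of these theorems is the one in \cite{ack}. It develops a polynomial Wiener--Wintner theorem and a structure theorem for Abramov $\Q$-systems, and applies them after passing to a tower of three extensions. It then uses the Ajtai--Szemer\'edi corners theorem and, for colorings, Ramsey's theorem for hypergraphs.

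\subsection{New results}

Our main contribution is a proof of Theorems \ref{thm: density} and \ref{thm: coloring} that avoids all of those tools and relies only on textbook analysis. In the nonlinear case, the argument gives more than Theorem \ref{thm: density} at no extra cost.

\begin{theorem} \label{thm: cofinite}
	Suppose that $\deg P \ge 2$ and $d^*(A)>0$. Then $A-t$ contains a $P$-configuration for all but at most $(1/d^*(A)-1)^2$ values of $t \in \Q$.
\end{theorem}

We also observe in Remark \ref{rem: threshold} that, for $\deg P \ge 2$, the exact density threshold above which no shift is needed is $1/4$.

\subsection{Overview of the paper}

We choose the $b_n$ one at a time, keeping the set of candidates for the next term large in a suitable sense. Two features make the argument short. First, we work on $\beta\Q$, where every polynomial sequence in a compact group extends to a continuous map. No generic points or extensions are then needed. Second, we never decompose the set of candidates into structured and uniform parts, which is the step that leads to Abramov factors in \cite{ack}. We need only that a certain integral is positive, and this follows from continuity of translation (Lemma \ref{lem: diagonal}).

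Several ingredients come from earlier work. The inductive scheme is that of the progressive measures in \cite{kmrr_FS, ack}, and our integral \eqref{eq: I} plays the role of $\sigma^P_a(E\times E)$ in \cite{ack}. Iterating a single positivity claim, proved by splitting off a weakly mixing part, is also the plan of \cite{kmrr_short}. Lemma \ref{lem: diagonal} is akin to the density-point argument in \cite{kmrr_BBt}, and continuity of translation on the Kronecker factor is likewise used in \cite{ls}. Measures on Stone--\v{C}ech compactifications were applied to sumsets in \cite{beiglbock, mrr}. For extreme invariant means and the associated densities on compact groups, see \cite{griesmer, gll}. The results of Section \ref{sec: averages} are known in substance, and we reprove them for completeness.

Section \ref{sec: reformulation} reduces the main theorems to three dynamical statements. Section \ref{sec: averages} treats polynomial averages, and the three statements are proved in Sections \ref{sec: criterion}, \ref{sec: density}, and \ref{sec: coloring}.

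\section{Dynamical reformulation of the main theorems} \label{sec: reformulation}

\subsection{The correspondence principle}

Let $X=\beta\Q$ be the Stone--\v{C}ech compactification of the discrete set $\Q$. This is a compact Hausdorff space in which $\Q$ is dense, and every map from $\Q$ to a compact Hausdorff space has a unique continuous extension to $X$. Identities between continuous maps on $X$ can therefore be checked on $\Q$.

In particular, the translations $s \mapsto s+q$ extend to an action $(T^q)_{q\in\Q}$ by homeomorphisms. The closure $\ol A$ of a set $A\subseteq\Q$ is clopen, its indicator function is the extension of $\ind_A$, and
\[
	\ol{A\cap C}=\ol A\cap\ol C, \qquad \ol{A\cup C}=\ol A\cup\ol C, \qquad \ol{A-q}=T^{-q}\ol A .
\]
By a \emph{measure} on $X$ we mean a Radon probability measure. We write $T^qf=f\circ T^q$, and we call an invariant measure $\mu$ \emph{ergodic} if every $T$-invariant element of $L^2(\mu)$ is constant.

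\begin{lemma} \label{lem: correspondence}
	For every $A\subseteq\Q$, there is an ergodic measure $\mu$ on $X$ such that $\mu(\ol A)\ge d^*(A)$.
\end{lemma}

\begin{proof}
	The invariant measures form a weak$^*$ compact convex set $\mathcal M$. Given a F{\o}lner sequence, pass to a subsequence along which $|A\cap\Phi_N|/|\Phi_N|$ tends to its limit superior. Any weak$^*$ cluster point of the uniform measures on the sets $\Phi_N$ lies in $\mathcal M$ and assigns this value to $\ol A$. Hence the continuous affine function $\mu\mapsto\mu(\ol A)$ has maximum at least $d^*(A)$ on $\mathcal M$. By the Krein--Milman theorem, the maximum is attained at an extreme point $\mu$.

	A nonconstant invariant function in $L^2(\mu)$ would yield a Borel set $E$, invariant modulo null sets, with $0<\mu(E)<1$. Then $\mu$ would be a proper convex combination of its normalized restrictions to $E$ and $X\setminus E$, both of which lie in $\mathcal M$. So $\mu$ is ergodic.
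\end{proof}

\subsection{A rotation factor}

An \emph{eigenfunction} is a nonzero $h\in L^2(\mu)$ such that $T^qh=\chi(q)h$ for all $q\in\Q$, where $\chi:\Q\to\bbS^1$ is a character. Each character $\chi$, extended continuously to $X$, is an eigenfunction with eigenvalue $\chi$, so the characters are orthonormal. If $\mu$ is ergodic, they are the only eigenfunctions up to scalars, because $h\ol\chi$ is invariant.

\begin{proposition} \label{prop: factor}
	Let $\mu$ be ergodic, and let $\mA$ be a finite family of subsets of $\Q$. There exist a compact metrizable abelian group $Z$ with Haar probability measure $m$, a homomorphism $\iota:\Q\to Z$ with dense image, and Borel functions $g_A:Z\to[0,1]$ for $A\in\mA$ with the following properties, where $\pi:X\to Z$ is the continuous extension of $\iota$:
	\begin{enumerate}
		\item $\mu(\ol A\cap\pi^{-1}Y)=\int_Y g_A\,dm$ for every Borel set $Y\subseteq Z$;
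		\item $\ind_{\ol A}-g_A\circ\pi$ is orthogonal to every eigenfunction.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Let $\Lambda$ be the set of characters $\chi$ such that $\ip{\ind_{\ol A}}{\chi}\ne0$ for some $A\in\mA$. It is countable by Bessel's inequality. Put $\iota(q)=(\chi(q))_{\chi\in\Lambda}$, and let $Z$, written additively, be the closure of $\iota(\Q)$ in $(\bbS^1)^\Lambda$. Since
	\begin{equation} \label{eq: equivariance}
		\pi\circ T^q=\pi+\iota(q),
	\end{equation}
	the measure $\pi_*\mu$ is invariant under a dense subgroup of $Z$, so $\pi_*\mu=m$. Thus $\pi_*(\mu|_{\ol A})\le m$, and we take $g_A$ to be its Radon--Nikodym derivative. This gives (1).

	By (1), $\ind_{\ol A}-g_A\circ\pi$ is orthogonal to every character of the form $\xi\circ\pi$ with $\xi\in\widehat Z$. These include all members of $\Lambda$. Any other character is therefore orthogonal to $\ind_{\ol A}$. It is also orthogonal to each $\xi\circ\pi$, and hence to $g_A\circ\pi$ by Fourier expansion of $g_A$. This gives (2).
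\end{proof}

\subsection{The dynamical statements}

From now on, $\mu$ is an ergodic measure, $\mA$ is a finite family, and $Z,m,\iota,\pi,g_A$ are as in Proposition \ref{prop: factor}. For $R(x)\in\Q[x]$, let
\[
	\pi_R:X\to Z \quad\text{be the continuous extension of}\quad q\mapsto\iota(R(q)).
\]
Then $\pi_x=\pi$ and $\pi_{R+S}=\pi_R+\pi_S$. For $A\in\mA$, define
\begin{equation} \label{eq: I}
	I(A,P)=\int_{\ol A} g_A\circ\pi_{P+x}\,d\mu .
\end{equation}
All three main theorems will follow from one criterion.

\begin{theorem} \label{thm: criterion}
	Suppose that neither $P(x)$ nor $P(x)+x$ is constant. If $A\in\mA$ and $I(A,P)>0$, then $A$ contains a $P$-configuration.
\end{theorem}

The next two results verify its hypothesis. Write $P_t(x)=P(x-t)$.

\begin{theorem} \label{thm: density dynamical}
	Suppose that neither $P(x)$ nor $P(x)+x$ is constant, and let $A\in\mA$ with $\delta=\mu(\ol A)>0$. Then $I(A,P_t)>0$ for some $t\in\Q$. If $\deg P\ge2$, this holds for all but at most $(1/\delta-1)^2$ values of $t$.
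\end{theorem}

\begin{theorem} \label{thm: coloring dynamical}
	Suppose that $\deg P\ge2$ and that $\mA=\{A_1,\dots,A_r\}$ covers $\Q$. Then $I(A_k,P)>0$ for some $k$.
\end{theorem}

\begin{proof}[Proof that Theorems \ref{thm: criterion}--\ref{thm: coloring dynamical} imply Theorems \ref{thm: density}--\ref{thm: cofinite}]
	Given $A$ with $d^*(A)>0$, take $\mu$ from Lemma \ref{lem: correspondence} and $\mA=\{A\}$. The polynomial $P_t$ has the same leading term as $P$, so $P_t$ and $P_t+x$ are nonconstant. Whenever $I(A,P_t)>0$, Theorem \ref{thm: criterion} provides distinct $a_1,a_2,\ldots\in A$ with $P(a_i-t)+a_j\in A$ for $i<j$. The numbers $b_i=a_i-t$ then generate a $P$-configuration in $A-t$. Since $\delta\ge d^*(A)$, Theorems \ref{thm: density} and \ref{thm: cofinite} follow from Theorem \ref{thm: density dynamical}.

	For Theorem \ref{thm: coloring}, take any ergodic $\mu$ and $\mA=\{A_1,\dots,A_r\}$, and combine Theorems \ref{thm: coloring dynamical} and \ref{thm: criterion}.
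\end{proof}

\section{Polynomial averages} \label{sec: averages}

This section derives the two facts we need about polynomial averages from a single application of the van der Corput trick. For a bounded function $\varphi:\Q\to\C$, let $\M_q\varphi(q)$ be the integral of its continuous extension with respect to $\mu$. The functional $\M$ is linear, positive, normalized, and translation invariant, and it satisfies the Cauchy--Schwarz inequality. It vanishes on finitely supported functions, since the infinitely many points of $\Q$ all have the same mass.

\subsection{The van der Corput trick}

\begin{lemma} \label{lem: vdC}
	Let $U$ be a unitary representation of the group $\Q^n$ on a Hilbert space $\mH$. Let $R(q)=v_0+qv_1+\dots+q^dv_d$ with $d\ge1$ and $v_j\in\Q^n$. Assume that no nonzero vector is fixed by all the operators $U^{sv_d}$, $s\in\Q$. Then
	\[
		\M_q\ip{U^{R(q)}f}{h}=0 \qquad\text{for all } f,h\in\mH.
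	\]
\end{lemma}

\begin{proof}
	Fix $f$. By the Riesz representation theorem, there is $w\in\mH$ such that $\ip wh=\M_q\ip{U^{R(q)}f}{h}$ for all $h$. We show that $w=0$ by induction on $d$. If $d=1$, translation invariance of $\M$ gives $U^{sv_1}w=w$ for every $s\in\Q$, so $w=0$.

	Let $d\ge2$, and put $u_s(q)=U^{R(q+s)}f$. For $s\ne s'$, the polynomial $R(q+s)-R(q+s')$ has degree at most $d-1$ in $q$. Its coefficient of $q^{d-1}$ is $d(s-s')v_d$, which spans the same line as $v_d$. The induction hypothesis thus gives $\M_q\ip{u_s(q)}{u_{s'}(q)}=0$. By translation invariance and Cauchy--Schwarz, for every $N\in\N$,
	\[
		N\|w\|^2=\M_q\Big\langle\sum_{s=1}^Nu_s(q),w\Big\rangle
		\le\|w\|\Big(\M_q\Big\|\sum_{s=1}^Nu_s(q)\Big\|^2\Big)^{1/2}=\sqrt N\,\|w\|\,\|f\|.
	\]
	Hence $w=0$.
\end{proof}

\subsection{Equidistribution}

The first consequence is Weyl's theorem over $\Q$ (cf.\ \cite[Theorem 5.2]{bm} and \cite[Section 4]{ack}).

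\begin{proposition} \label{prop: Weyl}
	If $1,R_1,\dots,R_n\in\Q[x]$ are linearly independent, then the map $(\pi_{R_1},\dots,\pi_{R_n}):X\to Z^n$ pushes $\mu$ forward to $m^n$.
\end{proposition}

\begin{proof}
	It suffices to show that each nontrivial character $\xi$ of $Z^n$ has integral zero against the pushforward. This integral is $\M_q\theta(R(q))$, where
	\[
		\theta(a_1,\dots,a_n)=\xi(\iota(a_1),\dots,\iota(a_n)), \qquad R(q)=(R_1(q),\dots,R_n(q))=\sum_{j\ge0}q^jv_j .
	\]
	The character $\theta$ of $\Q^n$ is nontrivial because $\iota(\Q)$ is dense. The vectors $v_j$ with $j\ge1$ span $\Q^n$, since otherwise a nontrivial linear combination of the $R_i$ would be constant. So there is a largest $d\ge1$ such that $\theta$ is nontrivial on $\Q v_d$. Discard the terms of $R$ with $j>d$, which does not change $\theta(R(q))$, and apply Lemma \ref{lem: vdC} with $\mH=\C$ and $U=\theta$.
\end{proof}

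\begin{corollary} \label{cor: continuity}
	If $R\in\Q[x]$ is nonconstant and $\varphi$ is a bounded Borel function on $Z$, then $z\mapsto\varphi(\pi_R(\cdot)+z)$ is a continuous map from $Z$ to $L^1(\mu)$.
\end{corollary}

\begin{proof}
	We have $(\pi_R)_*\mu=m$, and translation is continuous in $L^1(m)$.
\end{proof}

\subsection{Weak mixing}

The second consequence is a polynomial form of the theorem of Koopman and von Neumann \cite{kvn} (cf.\ \cite[Proposition 3.3]{ack}).

\begin{proposition} \label{prop: weak mixing}
	Let $P\in\Q[x]$ be nonconstant, and let $f\in L^2(\mu)$ be orthogonal to every eigenfunction. Then $\M_q\left|\ip{T^{P(q)}f}{h}\right|=0$ for every $h\in L^2(\mu)$.
\end{proposition}

\begin{proof}
	Let $\mH_0$ be the orthogonal complement of the eigenfunctions. It is $T$-invariant, so after projecting $h$ we may assume $h\in\mH_0$. Let $\Q$ act unitarily on the space $\mH$ of Hilbert--Schmidt operators on $\mH_0$ by $U^qL=T^qLT^{-q}$.

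	Suppose that some $L\ne0$ is fixed by $U$. Then $L^*L$ is a nonzero positive compact operator commuting with $T$, so it has a nonzero finite-dimensional $T$-invariant eigenspace. The commuting unitaries $T^q$ have a common eigenvector in that space, contrary to the definition of $\mH_0$. Hence Lemma \ref{lem: vdC} applies to $U$ with $n=1$ and $R=P$. For the operators $L_f=\ip{\cdot}{f}f$ and $L_h=\ip{\cdot}{h}h$, it gives
	\[
		\M_q\left|\ip{T^{P(q)}f}{h}\right|^2=\M_q\ip{U^{P(q)}L_f}{L_h}_{\mH}=0 .
	\]
	The result follows by Cauchy--Schwarz.
\end{proof}

\section{Proof of Theorem \ref{thm: criterion}} \label{sec: criterion}

Throughout this section, $P(x)$ and $P(x)+x$ are nonconstant, $A\in\mA$, and $g=g_A$. The following lemma is the heart of the argument. It passes from positivity of $g(\pi(\omega)+\pi_P(\omega'))$ on the diagonal $\omega=\omega'$ to positivity for many pairs $(\omega,\omega')$.

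\begin{lemma} \label{lem: diagonal}
	Let $W\subseteq X$ be a Borel set on which $g\circ\pi_{P+x}>0$, and define
	\[
		F(z)=\int_Wg(\pi(\omega)+z)\,d\mu(\omega) \qquad (z\in Z).
	\]
	Then $F$ is continuous, and $F\circ\pi_P>0$ almost everywhere on $W$.
\end{lemma}

\begin{proof}
	Continuity follows from Corollary \ref{cor: continuity} with $R=x$. Let $K=\{z:F(z)=0\}$, and consider
	\[
		\psi(z)=\int_W\ind_K\big(\pi_P(\omega)+z\big)\,g\big(\pi_{P+x}(\omega)+z\big)\,d\mu(\omega).
	\]
	Both factors of the integrand take values in $[0,1]$. By Corollary \ref{cor: continuity} with $R=P$ and $R=P+x$, both depend continuously on $z$ as elements of $L^1(\mu)$. So $\psi$ is continuous and nonnegative.

	The integrand is jointly measurable because $Z$ is metrizable. Using Fubini's theorem and substituting $y=\pi_P(\omega)+z$ for each fixed $\omega$, we obtain
	\[
		\int_Z\psi\,dm=\int_W\int_Z\ind_K(y)\,g(\pi(\omega)+y)\,dm(y)\,d\mu(\omega)=\int_KF\,dm=0 .
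	\]
	Since $m$ has full support, $\psi$ vanishes identically. In particular $\psi(0)=0$. As $g\circ\pi_{P+x}>0$ on $W$, this means that $\pi_P(\omega)\notin K$ for almost every $\omega\in W$.
\end{proof}

Let $D=\{\omega\in X:g(\pi_{P+x}(\omega))>0\}$, and call a set $C\subseteq\Q$ \emph{large} if $\mu(\ol C\cap D)>0$. The condition $I(A,P)>0$ says exactly that $A$ is large.

\begin{proposition} \label{prop: step}
	If $C\subseteq\Q$ is large, then $C\cap(A-P(b))$ is large for infinitely many $b\in C$.
\end{proposition}

\begin{proof}
	Put $W=\ol C\cap D$, let $F$ be as in Lemma \ref{lem: diagonal}, and let $f=\ind_{\ol A}-g\circ\pi$. For $b\in\Q$, equation \eqref{eq: equivariance} gives
	\[
		\varphi(b):=\mu\big(\ol{C\cap(A-P(b))}\cap D\big)=\int_WT^{P(b)}\ind_{\ol A}\,d\mu
		=F\big(\iota(P(b))\big)+\ip{T^{P(b)}f}{\ind_W}.
	\]
	Multiply by $\ind_C(b)$ and apply $\M_b$. The last term contributes zero by Propositions \ref{prop: factor}(2) and \ref{prop: weak mixing}. Since $F$ is continuous, the continuous extension of $b\mapsto\ind_C(b)F(\iota(P(b)))$ is $\ind_{\ol C}\cdot(F\circ\pi_P)$. Therefore
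	\[
		\M_b\ind_C(b)\varphi(b)=\int_{\ol C}F\circ\pi_P\,d\mu\ge\int_WF\circ\pi_P\,d\mu>0,
	\]
	where the final inequality uses Lemma \ref{lem: diagonal} and $\mu(W)>0$. As $\M$ vanishes on finitely supported functions, $\varphi(b)>0$ for infinitely many $b\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
	The set $C_1=A$ is large. Given a large set $C_n$, use Proposition \ref{prop: step} to choose $b_n\in C_n\setminus\{b_1,\dots,b_{n-1}\}$ such that $C_{n+1}=C_n\cap(A-P(b_n))$ is large. Each $b_n$ lies in $A$, and for $i<j$ we have $b_j\in C_j\subseteq C_{i+1}\subseteq A-P(b_i)$.
\end{proof}

\section{Proof of Theorem \ref{thm: density dynamical}} \label{sec: density}

As in \cite{ack}, we average over the shift. Write $g=g_A$, so that $\int_Zg\,dm=\delta$ by Proposition \ref{prop: factor}(1).

\begin{proof}[Proof of Theorem \ref{thm: density dynamical}]
	Suppose first that $P$ is linear, with leading coefficient $c\ne0$. Then $P_t=P-ct$, so $I(A,P_t)=J(\iota(-ct))$, where
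	\[
		J(z)=\int_{\ol A}g(\pi_{P+x}(\omega)+z)\,d\mu(\omega).
	\]
	The function $J$ is continuous by Corollary \ref{cor: continuity}, and $\int_ZJ\,dm=\delta^2>0$ by Fubini's theorem. Hence $J$ is positive at some point of the dense set $\iota(\Q)=\{\iota(-ct):t\in\Q\}$.

	Now suppose that $d=\deg P\ge2$. Put $R_t=P_t+x$ and $h_t=g\circ\pi_{R_t}-\delta$. For $t\ne t'$, the polynomials $R_t$ and $R_t-R_{t'}$ have degrees $d$ and $d-1\ge1$, so $1,R_t,R_{t'}$ are linearly independent. By Proposition \ref{prop: Weyl}, the functions $h_t$ have integral zero and are pairwise orthogonal, and
	\[
		\|h_t\|_2^2=\int_Zg^2\,dm-\delta^2\le\delta(1-\delta).
	\]
	If $I(A,P_t)=0$, then $\ip{\delta-\ind_{\ol A}}{h_t}=\delta^2$. If this happens for every $t$ in a set $S$ of size $N\in\N$, then
	\[
		N\delta^2=\Big\langle\delta-\ind_{\ol A},\sum_{t\in S}h_t\Big\rangle
		\le\sqrt{\delta(1-\delta)}\cdot\sqrt{N\delta(1-\delta)} .
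	\]
	Thus $N\le(1/\delta-1)^2$.
\end{proof}

\begin{remark} \label{rem: threshold}
	Let $\deg P\ge2$. An example in \cite[Section 6]{ack} shows that the shift cannot always be taken to be zero. It can be when $d^*(A)>1/4$. Indeed, take $\mu$ from Lemma \ref{lem: correspondence} and put $G=\{g>0\}$. By Proposition \ref{prop: factor}(1), almost every point of $\ol A$ lies in $\pi^{-1}G$. If $I(A,P)=0$, then almost every point of $\ol A$ also lies in $\pi_{P+x}^{-1}(Z\setminus G)$. Proposition \ref{prop: Weyl} then gives $\delta\le m(G)(1-m(G))\le1/4$.

	The constant $1/4$ cannot be lowered. Take disjoint closed arcs $K,K'\subseteq\R/\Z$ of length $1/2-\varepsilon$, and let $A$ consist of those $q\in\Q$ with $q\in K$ and $P(q)+q\in K'$ modulo $1$. The proof of Proposition \ref{prop: Weyl} works for $Z=\R/\Z$ and any invariant measure, including cluster points of F{\o}lner averages, so $d^*(A)\ge(1/2-\varepsilon)^2$. If $A$ contained a $P$-configuration, we could pass to a subsequence along which $b_i$ and $P(b_i)$ converge modulo $1$. The sum of the two limits would lie in $K'$ because $b_i\in A$, and in $K$ because $P(b_i)+b_j\in A$. This is impossible.
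\end{remark}

\section{Proof of Theorem \ref{thm: coloring dynamical}} \label{sec: coloring}

The remaining step is a measurable version of the classical pigeonhole argument showing that shift graphs have unbounded chromatic number \cite{eh}.

\begin{proof}[Proof of Theorem \ref{thm: coloring dynamical}]
	Write $g_k=g_{A_k}$. Partition $Z$ into at most $2^r$ Borel sets according to the value of $\{k:g_k(z)>0\}$, and let $Y$ be a cell with $m(Y)>0$. Since $\deg P\ge2$, the polynomials $1$, $x$, and $P+x$ are linearly independent. By Proposition \ref{prop: Weyl}, the set
	\[
		E=\pi^{-1}Y\cap\pi_{P+x}^{-1}Y
	\]
	has measure $m(Y)^2>0$. The sets $\ol{A_k}$ cover $X$, so $\mu(\ol{A_k}\cap E)>0$ for some $k$. By Proposition \ref{prop: factor}(1),
	\[
		\int_Yg_k\,dm=\mu(\ol{A_k}\cap\pi^{-1}Y)>0 .
	\]
	Thus $g_k$ is positive somewhere on $Y$, and hence everywhere on $Y$ by the choice of partition. It follows that $g_k\circ\pi_{P+x}>0$ on $\ol{A_k}\cap E$, and so $I(A_k,P)>0$.
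\end{proof}

\end{document}
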